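\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{{\mathbb C}}
\newcommand\EE{{\mathbb E}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Tr{{\rm Tr}}
\newcommand\ii{\mathbf{i}}
\newcommand\jj{\mathbf{j}}

\begin{document}

\title[Traces of powers on easy quantum groups]{Traces of powers on easy quantum groups, without Weingarten calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B15 (16T30, 46L54)}
\keywords{easy quantum group, traces of powers, noncrossing partition}

\begin{abstract}
We give an elementary proof of the formulae of Banica, Curran and Speicher for the joint moments and cumulants of the variables ${\rm Tr}(u^k)$ on easy quantum groups. The Weingarten formula and the asymptotics of the Weingarten matrix are replaced by the expansion of one square. The moment formula comes with an explicit error bound, valid in every dimension. The limit laws then follow from a single list of partitions.
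\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the extension to easy quantum groups, due to Banica, Curran and Speicher \cite{bcs}, of the theorems of Diaconis and Shahshahani \cite{dsh} on traces of random matrices. Let $G$ be easy, with $n\times n$ fundamental representation $u$ and sets of partitions $D_k$. The main result of \cite{bcs} (Theorems 2.3, 2.5 and 3.2 there) has two parts. First,
$$\int_G\Tr(u^{k_1})^{e_1}\cdots\Tr(u^{k_r})^{e_r}\,du=\#\{p\in D_k\mid\gamma(p)=p\}+O(1/n),$$
where $k=\sum k_j$, $e_j\in\{1,*\}$, and $\gamma$ is a permutation with cycle lengths $k_1,\dots,k_r$. Second, for $O_n,B_n,S_n,H_n$ and their free versions, the classical or free cumulants count those $p$ above which connect all the cycles of $\gamma$. For classical groups there is no error term.

The proof in \cite{bcs}, also presented in \cite[Section 12b]{ban}, goes as follows. One shows that the Gram matrix of $D_k$ is invertible for large $n$, integrates by the Weingarten formula, and inserts an estimate for each entry of the inverse matrix. That estimate is taken as known in \cite{bcs}, and needs a separate argument, for which see \cite[Section 3]{bcs2}. For classical groups Stolz \cite{sto} gave a direct proof by invariant theory. In general, however, $\gamma$ does not preserve the space of invariant tensors, and this is the difficulty to be dealt with.

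We will not invert any matrix. Let $P$ be the projection onto the invariant tensors, and let $Q$ be the sum of the rank one projections onto the partition vectors. Then
$$P=2Q-Q^2+(P-Q)^2.$$
The moment is the trace of $P$ against a permutation operator. The first two terms contribute explicit sums of powers of $1/n$. The third term is positive, so it is controlled by its own trace, which is given by the same two sums with $\gamma={\rm id}$. This is the whole argument, and it yields slightly more than the original:
\begin{enumerate}
\item The error is at most $3|D_k|^2/n$.
\item This bound holds for all $n$, even if the Gram matrix is singular.
\end{enumerate}

The ingredients have a history. Approximating a Haar projection by the operator $Q$ is an idea used for $U_n$ by Brand\~ao, Harrow and Horodecki \cite{bhh}; see also \cite{har}. The passage from $Q$ to $2Q-Q^2$ is one step of the Newton--Schulz iteration \cite{sch}, and comparing $\Tr\,Q^2$ with a rank is the computation behind the Welch bound \cite{wel}. Our treatment of exactness for classical groups is in substance that of \cite{bcs,sto}. The combinatorics after Section 2 is a rearrangement of that in \cite{bcs}, in which the count made there for $S_n$ is made once and serves for all the examples.

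Sections 0 and 1 contain the notation and the definitions. The two parts of the main result are proved in Sections 2 and 3. Sections 4--6 derive the limit laws in the classical, free and half-liberated cases, and Section 7 contains some final comments.

\section*{0. Notation}

\subsection*{Partitions}
We write $|p|$ for the number of blocks of a partition $p$ of $\{1,\dots,k\}$, $p\leq q$ if $p$ refines $q$, and $p\vee q$ for the join. Thus $|p\vee q|\leq|p|$, with equality exactly when $q\leq p$.

The standard basis vectors $\delta_\ii$ of $(\CC^n)^{\otimes k}$ are indexed by the maps $\ii:\{1,\dots,k\}\to\{1,\dots,n\}$. Let $\xi_p$ be the sum of the $\delta_\ii$ with $\ii$ constant on each block of $p$. Counting the maps constant on the blocks of both $p$ and $q$ gives
$$\langle\xi_p,\xi_q\rangle=n^{|p\vee q|}.$$

\subsection*{Trace permutations}
Given $k_1,\dots,k_r\geq1$, with sum $k$, cut $\{1,\dots,k\}$ into consecutive intervals $I_1,\dots,I_r$ of these lengths. Given also $e_1,\dots,e_r\in\{1,*\}$, the \emph{trace permutation} $\gamma$ rotates $I_j$ one step forwards if $e_j=1$, and one step backwards if $e_j=*$.

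We call $p$ \emph{invariant} if $\gamma(p)=p$. We call it \emph{connected} if $p\vee\gamma$, meaning its join with $\{I_1,\dots,I_r\}$, has a single block.

\section{Easy quantum groups}

Let $G\subset O_n^+$ be a compact quantum group, with self-adjoint coordinates $u_{ij}$. The only fact that we need about its Haar state is the basic one from \cite{wor}: the matrix
$$P_{\ii\jj}=\int_Gu_{i_1j_1}\cdots u_{i_kj_k}\,du$$
is the orthogonal projection of $(\CC^n)^{\otimes k}$ onto the fixed vectors of $u^{\otimes k}$. When $G$ is easy, with category of partitions $(D_k)$, we have by definition \cite{bsp}
$$\text{range of }P={\rm span}(\xi_p\mid p\in D_k).$$
The \emph{Gram matrix} is $(n^{|p\vee q|})_{p,q\in D_k}$. It is invertible precisely when these $\xi_p$ are linearly independent, as happens for instance if $n\geq k$.

Each of the four basic groups comes with a set $L$ of allowed block sizes:
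\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline Group&$O_n$&$B_n$&$S_n$&$H_n$\\
\hline\hline $L$&$\{2\}$&$\{1,2\}$&$\{1,2,3,\dots\}$&$\{2,4,6,\dots\}$\\
\hline
\end{tabular}
\end{center}
\medskip
Here $D_k$ consists of all partitions with block sizes in $L$. For $O_n^+,B_n^+,S_n^+,H_n^+$ one keeps only the noncrossing ones. We denote by $\lambda$ the indicator function of $L$.

The two remaining classical easy groups, $S_n'$ and $B_n'$, are obtained by discarding the odd $k$; see \cite{bsp}. In particular, for every classical easy group, $D_k$ is stable under all permutations of $\{1,\dots,k\}$.

\section{Moments of powers}

\begin{theorem}\label{thm:moments}
Let $G$ be any easy quantum group, let $d=|D_k|$, and put
$$M=\int_G\Tr(u^{k_1})^{e_1}\cdots\Tr(u^{k_r})^{e_r}\,du,\qquad N=\#\{p\in D_k\mid\gamma(p)=p\}.$$
\begin{enumerate}
\item For every $n\geq1$ we have $|M-N|\leq3d^2/n$.
\item If $G$ is classical and the Gram matrix is invertible, then $M=N$.
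\end{enumerate}
\end{theorem}

\begin{proof}
Taking the adjoint of a trace reverses its cycle, so the integrand equals $\sum_\ii u_{i_1i_{\gamma(1)}}\cdots u_{i_ki_{\gamma(k)}}$. In terms of the unitary $U\delta_\ii=\delta_{\ii\circ\gamma}$, this says that
$$M=\Tr(PU).$$
Note that $U\xi_p=\xi_{p'}$, where $p'=\gamma^{-1}(p)$ has as many blocks as $p$.

(1) Let $\eta_p=n^{-|p|/2}\xi_p$, a unit vector, and let $Q$ be the sum over $p\in D_k$ of the orthogonal projections onto the lines $\CC\eta_p$. Summing over $p,q\in D_k$, we have
\begin{align*}
\Tr(QU)&=\sum_p\langle\eta_p,\eta_{p'}\rangle=\sum_pn^{|p\vee p'|-|p|},\\
\Tr(Q^2U)&=\sum_{p,q}\langle\eta_p,\eta_q\rangle\langle\eta_q,\eta_{p'}\rangle=\sum_{p,q}n^{|p\vee q|-|p|}\,n^{|q\vee p'|-|q|}.
\end{align*}
All exponents are nonpositive integers. In the first sum the exponent vanishes exactly when $p'\leq p$, that is, $p'=p$. In the second, both vanish exactly when $p'\leq q\leq p$, that is, $p'=q=p$. So each sum consists of $N$ terms equal to $1$, and of other terms lying in $[0,1/n]$:
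\begin{equation}\label{eq:sums}
0\leq\Tr(QU)-N\leq d/n,\qquad0\leq\Tr(Q^2U)-N\leq d^2/n.
\end{equation}

Since $PQ=QP=Q$, the positive operator $R=(P-Q)^2$ equals $P-2Q+Q^2$. We have $\Tr\,P\leq d$ and $\Tr\,Q=d$. The second estimate in \eqref{eq:sums}, applied to $\gamma={\rm id}$, gives $\Tr\,Q^2\leq d+d^2/n$. Therefore
$$|\Tr(RU)|\leq\Tr\,R\leq d-2d+d+d^2/n=d^2/n.$$
Now $P=2Q-Q^2+R$ yields
$$M-N=2\bigl(\Tr(QU)-N\bigr)-\bigl(\Tr(Q^2U)-N\bigr)+\Tr(RU).$$
The first two terms have opposite signs, so together they are at most $2d^2/n$ in absolute value. This proves (1).

(2) Here $(\xi_p)_{p\in D_k}$ is a basis of the range of $P$, and $U$ permutes it. Thus $\Tr(PU)$ is the number of fixed basis vectors, which is $N$.
\end{proof}

\section{Cumulants of powers}

An invariant partition has its blocks permuted by $\gamma$. Everything in this section comes from looking at the orbits. For $J\subset\{1,\dots,r\}$ we put $I_J=\bigcup_{j\in J}I_j$.

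\begin{lemma}\label{lem:orbits}
An invariant partition is connected exactly when its blocks form one orbit. Giving an invariant partition $p$ amounts to giving a partition $\sigma$ of $\{1,\dots,r\}$ and a connected invariant partition $p_J$ of $I_J$ for each $J\in\sigma$. Moreover, $p$ is noncrossing if and only if $\sigma$ and all the $p_J$ are.
\end{lemma}

\begin{proof}
The union of an orbit of blocks is stable under $\gamma$, so it is some $I_J$. Since $I_j$ is stable too, \emph{every} block of this orbit meets \emph{every} $I_j$ with $j\in J$. These sets $I_J$ are thus the blocks of $p\vee\gamma$, and the first two assertions follow.

If $J$ and $J'$ cross, then any block of $p_J$ crosses any block of $p_{J'}$, by the property just emphasized. Conversely, a crossing between a block of $p_J$ and a block of $p_{J'}$, with $J\neq J'$, has its four points in four distinct intervals, and so gives a crossing of $\sigma$.
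\end{proof}

Recall that classical cumulants $c_r$ and free cumulants $\kappa_r$ are defined by requiring each moment to be the sum, over all partitions or over the noncrossing partitions of its factors respectively, of the products of the cumulants of the blocks \cite{nsp}.

\begin{theorem}\label{thm:cumulants}
Let $K$ be the number of connected invariant partitions in $D_k$.
\begin{enumerate}
\item For $O_n,B_n,S_n,H_n$, whenever the Gram matrix of $D_k$ is invertible,
$$c_r\bigl(\Tr(u^{k_1})^{e_1},\dots,\Tr(u^{k_r})^{e_r}\bigr)=K.$$
\item For $O_n^+,B_n^+,S_n^+,H_n^+$,
$$\kappa_r\bigl(\Tr(u^{k_1})^{e_1},\dots,\Tr(u^{k_r})^{e_r}\bigr)=K+O(1/n).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_J,N_J,K_J$ be the numbers $M,N,K$ for the subfamily of traces indexed by $J$. The restriction on block sizes applies to each block separately, so Lemma \ref{lem:orbits} gives
$$N=\sum_\sigma\prod_{J\in\sigma}K_J,$$
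with $\sigma$ arbitrary in case (1), and noncrossing in case (2). The same holds for every subfamily, and these are the equations defining cumulants. Hence $K$ is a linear combination of the products $\prod_{J\in\sigma}N_J$, and the cumulant is the same linear combination of the products $\prod_{J\in\sigma}M_J$. Theorem \ref{thm:moments}(1) now gives (2).

For (1), we check that the two products agree for each $\sigma$. If one of the sets $D_{|I_J|}$ is empty, both vanish. Otherwise, the tensor products $\bigotimes_{J\in\sigma}\xi_{p_J}$, with $p_J\in D_{|I_J|}$, are distinct members of the independent family $(\xi_p)_{p\in D_k}$. Each family $(\xi_{p_J})$ is then independent, and $M_J=N_J$ by Theorem \ref{thm:moments}(2).
\end{proof}

This completes the proof of the main result. To obtain the laws we evaluate $K$.

\begin{proposition}\label{prop:list}
The connected invariant partitions with $l$ blocks are the partitions into fibres of the maps
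$$f:\{1,\dots,k\}\to\ZZ_l,\qquad f\circ\gamma=f+1,$$
each partition arising from exactly $l$ maps. Their blocks have size $k/l$. For the four basic groups,
\begin{equation}\label{eq:classical}
K=\sum_{l\mid k_1,\dots,k_r}l^{r-1}\lambda(k/l).
\end{equation}
For their free versions,
\begin{equation}\label{eq:free}
K=\lambda(k)+\begin{cases}
\lambda(1)&\text{if $r=1$ and $k_1\geq2$,}\\
1&\text{if $r=2$ and $k_1=k_2=2$,}\\
1&\text{if $r=2$, $k_1=k_2\geq3$ and $e_1\neq e_2$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:orbits} the $l$ blocks are permuted cyclically, so they have equal sizes. Choosing the block to be labelled $0$ gives $f$, and the converse is clear. Such a map exists only if $l$ divides every $k_j$, and it can then be prescribed freely at one point of each $I_j$. This gives $l^r$ maps, hence \eqref{eq:classical}.

We now select the noncrossing partitions. The case $l=1$ contributes $\lambda(k)$. Let $l\geq2$. If some $k_j$ exceeds $l$, then $k_j\geq2l$, and $I_j$ contains a crossing $x<x+1<x+l<x+l+1$. So all $k_j$ equal $l$, and each block has one point in each interval.

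For $r=1$ this is the partition into singletons. For $r=2$ the only noncrossing candidate is the pairing $x\leftrightarrow2l+1-x$. It reverses the direction of rotation, so it is invariant exactly when $e_1\neq e_2$ or $l=2$; and $\lambda(2)=1$ in all cases. For $r\geq3$, take blocks $A,B$ such that $A$ precedes $B$ in $I_2$. Then $B$ in $I_1$, followed by $A,B$ in $I_2$ and $A$ in $I_3$, is a crossing.
\end{proof}

\section{The orthogonal and bistochastic cases}

From now on, $(u_m)_{m\geq1}$ is the limit of $(\Tr(u^m))_{m\geq1}$ as $n\to\infty$, in the sense of joint $*$-moments. Its cumulants are given by \eqref{eq:classical} or \eqref{eq:free}. To identify it, we exhibit variables with these cumulants, using multilinearity and the vanishing of mixed cumulants of independent, or free, variables \cite{nsp}.

Let $z_1,z_2,\dots$ be $*$-free and centered, of variance $1$, with $z_1,z_2$ semicircular and the others circular. Their only nonzero free cumulants are $\kappa_2(z_m,z_m^*)=\kappa_2(z_m^*,z_m)=1$.

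\begin{theorem}
For $O_n$, the $u_m$ are independent real Gaussians, of variance $m$, and of mean $1$ for $m$ even and $0$ for $m$ odd. For $O_n^+$, we have $u_2=1+z_2$ and $u_m=z_m$ for $m\neq2$. For $B_n$ and $B_n^+$, one adds $1$ to each of these variables.
\end{theorem}

\begin{proof}
A nonzero term of \eqref{eq:classical} has $r\leq k/l\leq2$. For $r=2$ this forces $k_1=k_2=l$, and the term equals $l$. For $r=1$, the term $l=k/2$ contributes $1$ when $k$ is even, and $l=k$ contributes $\lambda(1)$.

In \eqref{eq:free}, the cumulants of order $r\geq3$ vanish, and those of order $2$ are those of $(z_m)$. The mean of $u_m$ is $\lambda(1)$, plus $1$ if $m=2$.
\end{proof}

\section{The symmetric and hyperoctahedral cases}

\begin{theorem}
Let $C_l,C_l^+,C_l^-$ be independent Poisson variables, of parameters $1/l$, $1/(2l)$, $1/(2l)$. Let $C,C^+,C^-$ be free Poisson variables, of parameters $1$, $1/2$, $1/2$, which are $*$-free from each other and from $(z_m)$.
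\begin{enumerate}
\item For $S_n$: $u_m=\sum_{l\mid m}lC_l$.
\item For $H_n$: $u_m=\sum_{l\mid m}l\,(C_l^++(-1)^{m/l}C_l^-)$.
\item For $S_n^+$: $u_1=C$, and $u_m=C+1+z_m$ for $m\geq2$.
\item For $H_n^+$: $u_1=C^+-C^-$, and $u_m=C^++(-1)^mC^-+z_m$ for $m\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the cumulants of a Poisson variable, and all the free cumulants of a free Poisson variable, equal its parameter. So the variables in (1) and (2) have cumulants
$$\sum_{l\mid k_1,\dots,k_r}l^r\cdot\frac1l\qquad\text{and}\qquad\sum_{l\mid k_1,\dots,k_r}l^r\cdot\frac{1+(-1)^{k/l}}{2l},$$
in agreement with \eqref{eq:classical}. In (3) and (4), the free Poisson parts contribute $1$ and $(1+(-1)^k)/2$, which is $\lambda(k)$. The summands $\lambda(1)+z_m$, for $m\geq2$, contribute the second term of \eqref{eq:free}.
\end{proof}

\section{The half-liberated cases}

We finally consider $O_n^*$ and $H_n^{(s)}$, for $2\leq s\leq\infty$, where $H_n^{(\infty)}=H_n^*$. Give the point $x$ the sign $\epsilon(x)=(-1)^{x-1}$. For $O_n^*$, call a block \emph{balanced} if it is a pair of points of opposite signs. For $H_n^{(s)}$, call it balanced if its signs sum to $0$ modulo $s$, or to $0$ when $s=\infty$. Then $D_k$ is empty for $k$ odd, and consists of the partitions with balanced blocks for $k$ even \cite{bcs1}.

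The coordinates satisfy $abc=cba$, so in a word one may permute the letters in positions of the same parity. Hence $a_m\cdots a_1$ equals $a_1\cdots a_m$ for $m$ odd, and $a_2\cdots a_ma_1$ for $m$ even. It follows that $\Tr(u^m)$ is self-adjoint, and we may take all $e_j=1$.

The $2\times2$ model below is taken from \cite[Section 8]{bcs}. We need it only for the limit, so no faithfulness theorem and no integration over unitary groups is involved. Define random variables $v_m$ as follows.
\begin{enumerate}
\item For $O_n^*$, they are independent. For $m$ odd, $v_m$ is standard complex Gaussian. For $m$ even, $v_m$ is real Gaussian of variance $m/2$, with mean $1$ if $m/2$ is odd, and $0$ otherwise.
\item For $H_n^{(s)}$, let $\mu_s$ be the group of $s$-th roots of unity, or the circle if $s=\infty$. Take independent Poisson point processes $\mathcal W_l$ on $\mu_s^{\ZZ_l}$, of intensity $1/l$ times the Haar probability measure, and put
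$$v_m=\sum_{l\mid m}\ \sum_{w\in\mathcal W_l}\ \sum_{a\in\ZZ_l}\ \prod_{x=1}^mw_{a+x}^{\epsilon(x)}.$$
For $m$ even this is real, since conjugation amounts to replacing $a$ by $a+1$.
\end{enumerate}

\begin{theorem}
The family $(u_m)$ has the joint law, with respect to $\EE\otimes\frac12\Tr$, of the self-adjoint matrices
$$\begin{pmatrix}v_m&0\\0&\bar v_m\end{pmatrix}F^m,\qquad\text{where }F=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
\end{theorem}

\begin{proof}
Let $y_j$ be $v_{k_j}$ or $\bar v_{k_j}$, according as the first point of $I_j$ has sign $+$ or $-$. The product of the matrices with indices $k_1,\dots,k_r$ is ${\rm diag}(y,\bar y)F^k$, with $y=y_1\cdots y_r$. For $k$ odd its trace vanishes, as required. For $k$ even, Theorem \ref{thm:moments} reduces us to showing that $\EE y$ counts the invariant partitions with balanced blocks. By Lemma \ref{lem:orbits}, it suffices that the cumulant of each subfamily $(y_j)_{j\in J}$ counts the connected ones on $I_J$, with the inherited signs.

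For $O_n^*$, Proposition \ref{prop:list} leaves two kinds of pairings. A single interval of even length $m$ has the antipodal pairing, which is balanced exactly when $m/2$ is odd. Two intervals of the same length $m$ have $m$ pairings, differing by rotations. For $m$ even, half of these are balanced. For $m$ odd, the signs around each cycle fail to alternate at exactly one place, so only the pairing matching the two first points can be balanced. It is so exactly when these points have opposite signs. These counts are the means and covariances of the $y_j$.

For $H_n^{(s)}$, the joint cumulant of sums $\sum_{w\in\mathcal W_l}\phi_j(w)$ is the integral of $\prod_j\phi_j$ against the intensity. The cumulant of $(y_j)_{j\in J}$ is therefore
$$\sum_l\frac1l\sum_f\int\prod_{x\in I_J}w_{f(x)}^{\epsilon(x)}\,dw,$$
where $f:I_J\to\ZZ_l$ satisfies $f\circ\gamma=f+1$. The integral is $1$ if all fibres of $f$ are balanced, and $0$ otherwise. We conclude by Proposition \ref{prop:list}.
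\end{proof}

For $O_n^*$ this is \cite[Theorem 8.2]{bcs}: the odd traces are half-independent symmetrized Rayleigh variables in the sense of \cite[Section 2]{bcs2}, and are independent of the even ones. For $H_n^{(s)}$ it is an explicit form of the compound Poisson description in \cite[Section 8]{bcs}.

\section{Concluding remarks}

The proof of Theorem \ref{thm:moments}(1) uses nothing about the set $D_k$ except its size. In the free cases $|D_k|\leq4^k$, so the error still tends to $0$ when $k$ grows with $n$, provided that $k\leq c\log n$ with $c<1/\log16$.

The same proof handles truncations, which are asked about in \cite[Section 9]{bcs}. Replace $u$ by its upper left $m\times m$ corner, and put $t=m/n$. Then $U$ is replaced by $UT$, where $T$ is the projection onto $(\CC^m)^{\otimes k}$. This is still a contraction, and
$$\langle\eta_q,UT\eta_p\rangle=t^{|q\vee p'|}\langle\eta_q,\eta_{p'}\rangle.$$
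In the two sums, each main term becomes $t^{|p|}$ and the other terms do not increase. The moment is thus within $3|D_k|^2/n$ of $\sum t^{|p|}$, summed over the invariant $p\in D_k$.

Finally, \cite{bcs} also contains results on signed cycle counts in $H_n$, and on the groups $U_n$ and $\ZZ_s\wr S_n$. They are not needed above, and we have not reproved them.

\end{document}
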